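\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fact}[te]{Fact}
\newtheorem{de}[te]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{rem}[te]{Remark}

\title{Simplicial volume and lightlike geodesic foliations of compact Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
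We prove that a compact Lorentzian manifold of any dimension that is foliated by lightlike totally geodesic hypersurfaces has zero simplicial volume. Nothing is assumed about its curvature, its completeness or its symmetries. This covers all compact Kundt spacetimes and all compact Lorentzian manifolds with a parallel lightlike line field. On a manifold with positive simplicial volume, a locally indecomposable Lorentzian metric therefore has full holonomy, and its affine transformations are isometries.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, of dimension $n\geq3$. This article is concerned with two questions:\medskip

-- when does $M$ carry a Lorentzian metric with a parallel lightlike line field?\medskip

-- more generally, when does it carry a Lorentzian metric with a foliation by lightlike totally geodesic hypersurfaces?\medskip

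The first is the global existence problem for special Lorentzian holonomy. It also governs affine transformations, since an indecomposable metric with a non isometric one has such a line field. The orthogonal distribution of the line field integrates to a foliation as in the second question. The metrics having such a foliation are called \emph{locally Kundt}. They include the pp-waves, the Brinkmann spaces and the Kundt spacetimes of general relativity. Mehidi and Zeghib ask which compact manifolds carry them in \cite[Question 5.1]{MZ}.

Most of what is known concerns dimension three. Zeghib \cite{Z} began the global study of these foliations and showed that in this dimension they have no vanishing cycles. Boubel and Mounoud \cite{BM} described the compact Lorentzian $3$-manifolds with a parallel lightlike vector field, together with their affine groups. Their key step is that the lightlike flow is Riemannian, so that Carri\`ere's theory applies, and they ask whether this survives in higher dimension. For parallel vector fields, \cite{MZ2} gives a partial answer. In higher dimension, the topological restrictions we know of for parallel line fields need curvature hypotheses, see {\em e.g.\@} \cite{L,HK}.

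Two things happen in the general case. The lightlike flow need not be Riemannian: the horocycle flow of a hyperbolic surface is an example. Its orbits may also be incomplete geodesics, even when the line field is parallel \cite{HM}. Riemannian flows force the simplicial volume $\|M\|$ to vanish \cite{C}, as circle actions do \cite{Y}. We show that this topological consequence holds in full generality.\medskip

{\bf Our results.} All metrics and foliations are $C^\infty$.

\begin{te}\label{main}
If a compact Lorentzian manifold $(M,g)$ has a codimension one foliation with lightlike totally geodesic leaves, then $\|M\|=0$.
\end{te}

Thus $M$ has no map of non zero degree onto a compact negatively curved manifold, onto a compact locally symmetric space of non compact type, or onto a product of such manifolds \cite{G,LS,B}. Recall that $g$ is \emph{indecomposable}, respectively \emph{locally indecomposable}, if its holonomy group, respectively its restricted holonomy group, preserves no proper non degenerate subspace.

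\begin{cor}\label{holonomy}
If $\|M\|>0$, no Lorentzian metric $g$ on $M$ has a parallel lightlike line field. If $g$ is indecomposable, then $\operatorname{Aff}(g)=\operatorname{Isom}(g)$. If it is locally indecomposable, its restricted holonomy group is $\mathrm{SO}_0(1,n-1)$.
\end{cor}

A lightlike foliation splits two line bundles off $TM$, which is already a restriction. The obstruction found here is not visible on the tangent bundle.

\begin{cor}\label{parallelizable}
In each dimension $n\geq3$ there is a compact parallelizable manifold that carries Lorentzian metrics with foliations by lightlike hypersurfaces, but no locally Kundt metric.
\end{cor}

The classical argument for a Riemannian flow shrinks its orbits. Here, shrinking the orbits obliges us to stretch the direction transverse to the foliation by the same factor, and the volume does not decrease. This operation is a boost, as in the near-horizon limits of general relativity, where hidden $\mathfrak{sl}_2(\R)$ symmetries are known to appear \cite{KLR}. We show that along almost every complete orbit, the boosted geometry is asymptotically governed by one of three four-dimensional Lie groups. We then apply Gromov's smoothing technique \cite{G}, averaging over amenable subgroups of these groups. The incomplete orbits cannot be boosted indefinitely. However, their two ends define two Riemannian flows on the space of orbits. Interpolating between them gives a new structure of the same kind with complete orbits, and the first argument applies to it.

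Theorem \ref{main} is an obstruction and not a classification. Its proof uses smoothness, so we make no claim about the Lipschitz foliations that come from non compact isometry groups.\medskip

{\bf Plan of the article.} Section \ref{reduction} reduces the theorem to an estimate on partitions of unity. Section \ref{scales} introduces the boosts. Sections \ref{complete} and \ref{incomplete} treat the complete and the incomplete orbits. Section \ref{gathering} assembles the proofs and Section \ref{examples} gives examples.\medskip

\noindent{\bf General notation.} The time $s$ of the flow of a vector field $Z$ is $\exp(sZ)$. We fix a smooth even probability density $w$ supported in $[-\frac12,\frac12]$, and a smooth function $\chi:[0,\infty[\,\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty[$. The letter $C$ denotes constants that depend only on the initial data, and not on the parameters chosen in the proofs.

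\section{Reduction to an estimate on partitions of unity}\label{reduction}

\begin{de}
A \emph{lightlike structure} on an $n$-manifold $V$ consists of a nowhere zero integrable $1$-form $\theta$, a nowhere zero complete vector field $X$ with $\theta(X)=0$, and a Euclidean metric $q$ on $Q=\ker\theta/\R X$ that is preserved by the flow $\varphi_t$ of $X$. The orbits of $X$ are called \emph{generators}.
\end{de}

Simplicial volume is multiplicative under finite covers, so in Theorem \ref{main} we may suppose $M$ oriented and time-oriented. The leaves are then tangent to $X^\perp$ for some lightlike field $X$. If $D$ is the Levi-Civita connection and $Z,Z'$ are tangent to the leaves, then $g(D_ZX,Z')=-g(X,D_ZZ')=0$. Hence $\theta=X^\flat$, $X$ and the metric induced by $g$ on $Q$ form a lightlike structure, as observed in \cite{Z}. We will use nothing else about $g$.\medskip

{\bf From now on, $M$ is a compact oriented manifold with a lightlike structure, and $\Gamma=\pi_1(M)$.}

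\begin{de}
Let $V$ be a manifold with a map to $M$, and $\widetilde V$ the induced $\Gamma$-cover. A \emph{kernel} on $V$ is an equivariant locally Lipschitz map $\mu=(\mu_\gamma)_{\gamma\in\Gamma}$ from $\widetilde V$ to the probability measures on $\Gamma$, such that locally only finitely many $\mu_\gamma$ are non zero. We write $|\dd\mu(Z)|=\sum_\gamma|\dd\mu_\gamma(Z)|$ and, if $\dim V=n$,
$$J\mu=\sum_{\gamma_1,\dots,\gamma_n}|\dd\mu_{\gamma_1}\wedge\dots\wedge\dd\mu_{\gamma_n}|.$$
\end{de}

Both quantities descend to $V$, and
\begin{equation}\label{hadamard}
J\mu(Z_1,\dots,Z_n)\leq n!\,|\dd\mu(Z_1)|\cdots|\dd\mu(Z_n)|.
\end{equation}
Smooth kernels exist and kernels form a convex set. Flows lift to $\widetilde V$, so a kernel may be averaged along a flow. The following is a form of Gromov's smoothing inequality \cite[\S2.4]{G}; see also \cite{BK}.

\begin{lem}\label{smoothing}
If $\int_MJ\mu$ takes arbitrarily small values over the kernels $\mu$ on $M$, then $\|M\|=0$.
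\end{lem}
\pf Suppose $\|M\|>0$. By Gromov's duality and mapping theorems \cite{G}, there is a bounded, alternating, $\Gamma$-invariant cocycle $c:\Gamma^{n+1}\to\R$ whose class has non zero pull-back to $M$. A kernel is an equivariant map from $\widetilde M$ to the simplex spanned by $\Gamma$. So this pull-back is represented by the Whitney form
$$\sum c(\gamma_0,\dots,\gamma_n)\,\mu_{\gamma_0}\,\dd\mu_{\gamma_1}\wedge\dots\wedge\dd\mu_{\gamma_n}.$$
For a Lipschitz kernel the integral of this form is the same as for a smooth one, by mollification. It is a fixed non zero number, and its modulus is at most $\|c\|_\infty\int_MJ\mu$.\eop

\section{The generators and the bundle of scales}\label{scales}

\subsection{Three tensors and their averages}

Let $V$ carry a lightlike structure. Fix a metric connection $\nabla$ on $Q$ such that $\nabla_X$ is the Lie derivative. A \emph{framing} is a triple $(\alpha,\pi,\beta)$, where $\alpha$ and $\beta$ are $1$-forms with
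$$\alpha(X)=1,\qquad\dd\theta=\beta\wedge\theta,$$
and $\pi:TV\to Q$ extends the projection $\ker\theta\to Q$. It defines a vector field $N$ by $\theta(N)=1$, $\alpha(N)=0$, $\pi(N)=0$. It identifies $Q$ with $\ker\alpha\cap\ker\theta$. It also gives a Riemannian metric $\alpha^2+\theta^2+|\pi|^2$, whose volume $\vol$ does not depend on the framing.

We will work in the following two situations, starting from a fixed framing.
\begin{itemize}
\item[\bf(I)] $V=M$, and $\mu_0$ is any smooth kernel.
\item[\bf(II)] $V$ maps to $M$ and has finite volume, $\beta=0$, the forms $\dd\alpha$ and $\dd^\nabla\pi$ are bounded, $N$ is complete, and there is a smooth kernel $\mu_0$ on $V$ with bounded differential.
\end{itemize}
The second situation will arise in Section \ref{incomplete}.

Set $k=\beta(X)$ and $b_t=\exp\int_0^tk\circ\varphi_s\,\dd s$. Then $\varphi_t^*\theta=b_t\theta$ and $\varphi_t^*\vol=b_t\vol$. Define a function $K$, a section $\zeta$ of $Q^*$ and a section $Y$ of $Q$ by
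$$i_X\dd\beta=K\theta,\qquad i_X(\dd\alpha+\beta\wedge\alpha)\equiv-\zeta\circ\pi\mod\theta,\qquad i_X\dd^\nabla\pi=-Y\theta.$$
This is possible because $\dd\beta\wedge\theta=0$ and because of the choice of $\nabla_X$.

Let $\DD=\nabla_X+k$, acting on tensors of $Q$. It is the opposite of the formal adjoint of $\nabla_X$. If $j$, $\xi$, $Z$ are smooth compactly supported sections of $\R$, $Q^*$, $Q$, we may \emph{modify} the framing into $(\alpha-\xi\circ\pi,\ \pi-Z\theta,\ \beta+j\theta)$. By the definitions, this changes
\begin{equation}\label{modification}
(K,\zeta,Y)\quad\text{into}\quad(K+\DD j,\ \zeta+\DD\xi,\ Y+\DD Z).
\end{equation}
In situation (II) we have $K=0$ and we always take $j=0$.

For a bounded measurable tensor $f$ of $Q$, let $\ov f$ be its orthogonal projection, in $L^2(\vol)$, on the tensors that are invariant by $\varphi_t$. The next lemma is the usual step of the mean ergodic theorem.

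\begin{lem}\label{mean}
We have $\|\ov f\|_\infty\leq\|f\|_\infty$. For each $r<\infty$, $f-\ov f$ is a limit in $L^r$ of tensors $\DD u$ with $u$ smooth and compactly supported. Hence modifying the framing does not change $(\ov K,\ov\zeta,\ov Y)$, and can bring $(K,\zeta,Y)$ arbitrarily close to it in $L^r$.
\end{lem}
\pf Truncating the norm of an invariant tensor gives an invariant tensor. The truncation of $\ov f$ at $\|f\|_\infty$ is at least as close to $f$ as $\ov f$ is, so it equals $\ov f$. A tensor in the dual of $L^r$ that annihilates all the $\DD u$ is invariant. Its truncations are orthogonal to $f-\ov f$, so it annihilates $f-\ov f$. Conclude by the Hahn--Banach theorem and \eqref{modification}.\eop

The operators $f\mapsto b_t\,f\circ\varphi_t$ are positive isometries of $L^1(\vol)$. Hopf's maximal inequality and the Chacon--Ornstein lemma, see \cite[Chapters 1 and 3]{Kr}, give respectively:
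\begin{equation}\label{hopf}
\|f^*\|_2\leq C\|f\|_2,\quad\text{where }f^*=\sup_{t\neq0}\frac{\int_0^tb_s\,|f|\circ\varphi_s\,\dd s}{\int_0^tb_s\,\dd s},
\end{equation}
\begin{equation}\label{chacon}
b_t\Big/\int_0^tb_s\,\dd s\longrightarrow0\quad\text{almost everywhere as }t\to\pm\infty.
\end{equation}

\subsection{The ends of the generators}

Set $v_\pm=\int_0^\infty b_{\pm t}\,\dd t$. As $k$ is bounded, $1/C\leq v_\pm\leq\infty$. In the Lorentzian setting these are the affine lengths of the two halves of a generator. Put
$$\OO_\pm=\{v_\pm<\infty\},\qquad\OO=\OO_+\cup\OO_-,\qquad\CC=V\smallsetminus\OO.$$
These sets are invariant. In situation (II), $\CC=V$.

Identify the fibres of $Q$ along a generator. For $Z\in TV$, the derivative of $\pi(\dd\varphi_tZ)$ is $-b_t\theta(Z)\,Y\circ\varphi_t$. So on $\OO_\pm$ the limit
$$\pi^\pm(Z)=\lim_{t\to\pm\infty}\pi(\dd\varphi_tZ)$$
exists. It is invariant, equals $\pi$ on $\ker\theta$, and satisfies $|\pi^\pm(N)|\leq Cv_\pm$. The following distortion argument is in the manner of Schwartz \cite{S}.

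\begin{lem}\label{ends}
Let $V=M$. The set $\OO_\pm$ is open, $v_\pm$ and $\pi^\pm$ are smooth on it, and $1/v_\pm$ is continuous on $M$. On $\OO_\pm$,
\begin{equation}\label{gradient}
X.v_\pm=\mp1-kv_\pm,\qquad|\dd v_\pm{}_{|Q}|\leq Cv_\pm,\qquad|N.v_\pm|\leq Cv_\pm^2.
\end{equation}
Consider a local transversal to $X$ in $\OO_\pm$, on which the leaves are the levels of a submersion $u$. Then the vector field defined on it by $\pi^\pm=0$ and $\dd u=1$ carries leaves to leaves isometrically for $q$.
\end{lem}
\pf We treat the sign $+$. Let $x\in\OO_+$ and write $b_i=b_i(x)$ for integers $i\geq0$, so that $\sum b_i\leq Cv_+(x)$. Through each point $\varphi_i(x)$ take a transversal to $X$ with coordinates $(y,u)$, of uniform size and with uniform bounds in every $C^r$ norm, such that:\medskip

-- the leaves are the levels of $u$, and at the origin $\partial_u=N$ and $\alpha(\partial_y)=0$;

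-- on $\{u=0\}$, the $y$ are normal coordinates for $q$, in an orthonormal basis carried by the flow.\medskip

\noindent The holonomy from the $i$-th transversal to the next one is the identity on $\{u=0\}$. Its second component depends only on $u$, with derivative $b_{i+1}/b_i$ at $0$. Replace $u$ by $u/b_i$ on the $i$-th transversal. The holonomy becomes
$$(y,u)\longmapsto\big(y+b_iu\,R_i(y,b_iu),\ u+b_iu^2r_i(b_iu)\big),$$
where $R_i$ and $r_i$ are uniformly bounded with all their derivatives. As $\sum b_i<\infty$, the compositions $(y_i,u_i)$ of the first $i$ maps are all defined on one neighbourhood of $0$. They converge there in $C^\infty$ to a local diffeomorphism $(y_\infty,u_\infty)$.

Cutting the forward orbits at the transversals gives, on this neighbourhood,
$$v_+\theta=\sum_ib_i\,f_i(y_i,b_iu_i)\,\dd u_i,$$
where the $f_i$ are uniformly bounded with all their derivatives. So $v_+$ is finite and smooth near $x$. At the origin, $\partial_yy_i$ is the identity, $u_i'=1$, and $|\partial_uy_i|+|u_i''|\leq Cv_+(x)$. The two inequalities in \eqref{gradient} follow, and the equality is immediate. Since $v_+$ is lower semicontinuous on $M$, $1/v_+$ is continuous.

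The image of a tangent vector $Z$ in the $i$-th transversal has components $\dd y_i(Z)$ and $b_i\dd u_i(Z)$ in the original coordinates, and the second tends to $0$. Thus $\ker\pi^+=\ker\dd y_\infty$ on the first transversal, and $\pi^+$ is smooth. Finally, along a subsequence, the leafwise metrics $q(y,b_iu)$ of the transversals converge to a metric that depends only on $y$. The holonomy preserves $q$, so in the coordinates $(y_\infty,u_\infty)$ the metric $q$ does not depend on $u_\infty$. This is the last assertion.\eop

\subsection{The bundle of scales}

Let $P=V\times\,]0,\infty[$, with second coordinate $L$. On $P$ set
$$A=\alpha/L,\qquad\Theta=L\theta,\qquad B=\dd\log L+\beta,$$
and use the metric $A^2+\Theta^2+B^2+|\pi|^2$. Let $E,F,H$ be the fields in $\ker\pi$ that are dual to $A,\Theta,B$. They project to $LX$, $N/L$ and $0$. The fields $E=LX-kL^2\partial_L$ and $H=L\partial_L$ do not depend on the framing, and
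\begin{equation}\label{Eflow}
\exp(sE)(x,L)=\big(\varphi_t(x),\,L/b_t(x)\big)\quad\text{for}\quad s=\frac1L\int_0^tb_{t'}(x)\,\dd t'.
\end{equation}
Put $\kappa_\pm=L/v_\pm$. This orbit is defined for $-1/\kappa_-<s<1/\kappa_+$. Along it, the derivative of $1/L$ is $k$, which is bounded.

We call a quantity \emph{controlled} if it is bounded on each of the sets
$$P_c=\{L\geq1/c,\ \kappa_+\leq c,\ \kappa_-\leq c\}.$$
By \eqref{gradient}, $\dd\kappa_\pm$ is controlled where $\kappa_\pm>0$. The symbol $O(1/L)$ refers to sets where $L$ is bounded below, and its constant may depend on the framing. A modification of the framing changes the coframe $(A,\Theta,B,\pi)$ by $O(1/L)$ only.

The definitions give the structure equations
\begin{equation}\label{structure}
\begin{aligned}
\dd\Theta&=B\wedge\Theta,&\dd A&=(\zeta\circ\pi-B)\wedge A+O(1/L),\\
\dd B&=K\,A\wedge\Theta+O(1/L),\qquad&\dd^\nabla\pi&=-Y\,A\wedge\Theta+T(\pi,\pi)+O(1/L),
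\end{aligned}
\end{equation}
where $T$ is a bounded tensor of $Q$ that will play no role. Contract them with $E$, $F$ or $H$. Up to terms $O(1/L)$, the components of a vector pushed by the corresponding flow obey
\begin{equation}\label{variation}
\begin{array}{lllll}
E:\quad&A'=B-\zeta(\pi),\quad&\Theta'=0,&B'=K\Theta,&\pi'=-\Theta Y,\\
F:&A'=0,&\Theta'=-B,\quad&B'=-KA,\quad&\pi'=AY,\\
H:&A'=-A,&\Theta'=\Theta,&B'=0,&\pi'=0.
\end{array}
\end{equation}

The function $\kappa=\sum_\pm(1-\chi(\kappa_\pm))\kappa_\pm$ is smooth and vanishes near the points lying over $\CC$. Let $f$ be a bounded smooth function or a smooth kernel on $V$, with bounded differential. Define on $P$
$$f^w(p)=\int w(s)\,f\Big(\exp\Big(\frac{sE}{1+\kappa(p)}\Big)p\Big)\,\dd s.$$
Let $p$ lie over $\CC$, let $Z\in T_pP$, and let $(A_s,\Theta_s,B_s,\pi_s)$ be the components of the image of $Z$ by $\exp(sE)$. Integrating the term $A_s\,E.f$ by parts gives
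\begin{equation}\label{parts}
\dd f^w(Z)=-\int(wA_s)'f\,\dd s+\int w\Big(\dd f(\pi_s)+\frac{\Theta_s}{L}N.f\Big)\dd s.
\end{equation}
At the other points $\dd\kappa$ adds a multiple of $s\,E.f$, which is integrated by parts in the same way. By \eqref{variation}, \emph{$\dd f^w$ is controlled}. In particular this holds for the kernel $\mu_1=\mu_0^w$.

We now embed $M$ in $P$ at scales as large as the generators allow, with bounded slope.

\begin{lem}\label{sections}
Let $V=M$. There are positive $C^1$ functions $L_1\leq L_2\leq\cdots$, converging pointwise to $L_\infty=\min(v_+,v_-)$, such that $|B|\leq C(|A|+|\Theta|+|\pi|)$ on the tangent spaces of their graphs.
\end{lem}
\pf Let $w_0$ be the even piecewise linear function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. On $\{\kappa_+<1,\ \kappa_-<1\}$ consider the $C^1$ function $U$ and the continuous function $U_1$ given by
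$$U(p)=\int w_0(s)L(s)^2\dd s,\qquad U_1(p)=\int|w_0'(s)|L(s)^2\dd s,\qquad L(s)=L(\exp(sE)p).$$
We have $\dd\log L=(E.\log L)A+B-\beta(\pi)-\beta(N)\Theta/L$. Integrating by parts as in \eqref{parts},
$$\dd U(Z)=\int\Big(-(w_0A_s)'+2w_0\big(B_s-\beta(\pi_s)-\beta(N)\Theta_s/L(s)\big)\Big)L(s)^2\dd s.$$
For $Z=H$ we have exactly $A_s=s$, $B_s=1$, $\Theta_s=0$, $\pi_s=0$. Hence $H.U\geq U+\frac12U_1$.

So $U$ increases along each fibre of $P$, starting from $0$. If $L_\infty=\infty$, it tends to infinity because $H.U\geq U$. It also does so when $\kappa_+\to1$, because $L(s)(1/\kappa_+-s)$ is a value of $v_+$ and is therefore at least $1/C$. The same holds when $\kappa_-\to1$. Thus $\{U=i\}$ is the graph of a $C^1$ function $L_i$, and $L_i$ increases to $L_\infty$. On $\{L\geq\min L_1\}$ the formula gives $|\dd U|\leq C(U+U_1)\leq C\,H.U$, which bounds the slope.\eop

In situation (II) we set $L_i=i$, and $B$ vanishes on the graphs. In both situations we write $\sigma_i(x)=(x,L_i(x))$. The metric $h_i=\alpha^2/L_i^2+L_i^2\theta^2+|\pi|^2$ has volume $\vol$, and $\sigma_i$ is $C$-Lipschitz for it.

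\section{The complete generators}\label{complete}

We are in situation (I) or (II). This section proves the following.

\begin{prop}\label{propcomplete}
For each $\varepsilon>0$ there is a smooth kernel $\mu$ on $P$, with controlled differential, such that $\limsup_i\int_\CC J(\mu\circ\sigma_i)\leq\varepsilon$.
\end{prop}

\subsection{The flows at large scale}

The fields $\widehat E=\chi(\kappa_+)\chi(\kappa_-)E$, $\widehat F=\chi(1/L)F$ and $H$ are smooth and complete. Fix a word of length $l$ in three letters $e,f,h$. For $a\in\R^l$, let $\Phi_a:P\to P$ be the map obtained by following the corresponding fields successively, for the times $a_1,\dots,a_l$. For bounded $a$, it sends each $P_c$ into some $P_{c'}$. By \eqref{variation}, the differential $\dd\Phi$ of $(p,a)\mapsto\Phi_a(p)$ is controlled. We identify the fibres of $Q$ along each trajectory by parallel transport.

Let $I$ be a cube, and endow $\CC\times I$ with the product of $\vol$ and Lebesgue measure. A sequence of measurable maps $p_i:\CC\times I\to P$ is called \emph{generic} if:\medskip

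{\bf(i)} $L(p_i)\to\infty$ in measure, and $p_i$ lies over $\CC$ outside a set whose measure tends to $0$;\smallskip

{\bf(ii)} $\limsup_i\int|f(p_i)|\leq C_I\|f\|_2$ for all bounded measurable $f$ on $V$, where $C_I$ does not depend on the framing.\medskip

\noindent The sequence $\sigma_i$ is generic.

\begin{lem}\label{generic}
Let $p_i$ be generic, let $Z$ be $\widehat E$, $\widehat F$ or $H$, and let $s$ be a new variable in a bounded interval $[-s_0,s_0]$. Then $p_i'=\exp(sZ)p_i$ is generic. For each bounded measurable tensor $f$ of $Q$, we have in measure
\begin{equation}\label{ergodic}
\ov f(p_i')-\ov f(p_i)\to0,\qquad\sup_{|s|\leq s_0}\Big|\int_0^sf(\exp(s'\widehat E)p_i)\,\dd s'-s\ov f(p_i)\Big|\to0.
\end{equation}
\end{lem}
\pf There is nothing to prove for $H$.

Over $\CC$ we have $\widehat E=E$. By \eqref{chacon} and \eqref{Eflow}, for almost every $x\in\CC$ the minimum of $L$ along $\exp([-s_0,s_0]E)(x,L_0)$ tends to infinity with $L_0$. By Egorov's theorem this is uniform outside a set of small volume, and by (ii) the $p_i$ rarely lie over that set. This gives (i). The mean of $|f(p_i')|$ in $s$ is at most $f^*(p_i)$, so \eqref{hopf} gives (ii). The tensor $\ov f$ is constant along the orbit.

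For the second limit in \eqref{ergodic}, use Lemma \ref{mean} to write $f=\ov f+\DD u+f_1$, with $f_1$ bounded and small in $L^2$. The integral of $\DD u$ is the variation of $u/L$, which tends to $0$ in measure. The integral of $|f_1|$ is small by (ii).

Along $\widehat F$, the variation of $L$ is bounded. So, outside a set whose measure tends to $0$, the base point follows $N$ at the speed $(1+o(1))/L(p_i)$. The mean of $|f(p_i')|$ is then bounded by a constant times the maximal function of $f$ over very short segments of orbits of $N$. Take the segments so short that the Jacobian of the flow lies in $[\frac12,2]$. By the Hardy--Littlewood theorem, this maximal operator has a universal bound on $L^2$. This gives (ii).

Moreover $f(p_i')-f(p_i)\to0$ in measure when $f$ is continuous and compactly supported. By (ii) and approximation, this holds for all bounded measurable $f$. Applying it to $\ov f$ and to the indicator function of $\CC$ finishes the proof.\eop

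For $x\in\CC$, let $\mathcal T_x=\R E\oplus\R F\oplus\R H\oplus Q_x$. Solve \eqref{variation} with the \emph{constant} coefficients $\ov K(x),\ov\zeta(x),\ov Y(x)$, and compose the solutions along the word. This gives a linear map
$$\Psi_{x,a}:\mathcal T_x\oplus\R^l\to\mathcal T_x,$$
in which the $j$-th basis vector of $\R^l$ is inserted after the $j$-th step, as the field $E$, $F$ or $H$ of that step.

\begin{lem}\label{model}
Fix a word, a cube $I\subset\R^l$, $r<\infty$ and $\delta>0$. There is $r'<\infty$ such that, if $(K,\zeta,Y)$ is close enough to $(\ov K,\ov\zeta,\ov Y)$ in $L^{r'}$, then the two differences
$$\dd\Phi(\sigma_i(x),a)-\Psi_{x,a},\qquad(K,\zeta,Y)(\Phi_a\sigma_i(x))-(\ov K,\ov\zeta,\ov Y)(x)$$
have norm at most $\delta$ in $L^r(\CC\times I)$ for all large $i$.
\end{lem}
\pf For a given framing everything is bounded independently of $i$, so we may neglect what tends to $0$ in measure. By Lemma \ref{generic}, all the points of the trajectory form generic sequences. Thus we may neglect the cut-offs and the terms $O(1/L)$, and we may regard $(\ov K,\ov\zeta,\ov Y)$ as constant along the trajectory.

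The first two systems in \eqref{variation} are strictly triangular, so they are solved by finite sums of iterated integrals. Hence $|\dd\Phi-\Psi|$ is bounded by a polynomial without constant term in the integral of $|(K,\zeta,Y)-(\ov K,\ov\zeta,\ov Y)|$ along the trajectory. This polynomial does not depend on the framing. Both claims follow from H\"older's inequality and (ii).\eop

\subsection{Relations between the averages}

\begin{lem}\label{jacobi}
We have $\ov\zeta(\ov Y)=0$ almost everywhere on $\CC$.
\end{lem}
\pf Write $z=\ov\zeta(\ov Y)$ and use the word $efe$, with times $(s,r,t)$. By \eqref{variation}, the images of $\partial_s$ and $\partial_r$ under $\Psi$ have the following components:
$$\begin{array}{c|c|c}
&\partial_s&\partial_r\\\hline
A&1-(\ov K+z)rt+\frac14(\ov K+z)\ov Kr^2t^2&\frac12(\ov K+z)t^2\rule{0pt}{2.8ex}\\
\Theta&\frac12\ov Kr^2&1\rule{0pt}{2.8ex}\\
B&-\ov Kr+\frac12\ov K{}^2r^2t&\ov Kt\rule{0pt}{2.8ex}\\
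\pi&(r-\frac12\ov Kr^2t)\ov Y&-t\ov Y\rule{0pt}{2.8ex}
\end{array}$$
Pull back the equations \eqref{structure} for $\dd A$ and $\dd B$ by $(s,r)\mapsto\Phi_{(s,r,t)}\sigma_i(x)$. Integrate them against a bounded function of $x$ times a test function of $(s,r,t)$. By Lemmas \ref{mean} and \ref{model}, the forms in the table satisfy, for almost every $x$,
$$\dd B=\ov K\,A\wedge\Theta,\qquad\dd A=(\ov\zeta\circ\pi-B)\wedge A.$$
On $(\partial_s,\partial_r)$ the first equation reads $\ov K-\ov K{}^2rt=\ov K-\ov K(\ov K+z)rt$, so $\ov Kz=0$. Where $\ov K=0$, the second reads $zt=zt-\frac12z^2rt^2$, so $z=0$.\eop

\begin{lem}\label{curvature}
In situation (I), $|\ov K|\leq C|\ov Y|$ almost everywhere on $\CC$. Moreover, at the points $\sigma_i(x)$ we have, in measure on $\CC$,
$$K^w\to\ov K\qquad\text{and}\qquad\dd K^w\to-\ov K\,\ov\zeta\circ\pi.$$
\end{lem}
\pf Let $f$ be a smooth function on $M$. By \eqref{ergodic}, $f^w\to\ov f$. By \eqref{parts} and \eqref{variation},
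$$\dd f^w(Z)=-\int(w'A_s+wB_s)f\,\dd s+\int w\,(f\zeta+\dd f_{|Q})(\pi_s)\,\dd s+o(1).$$
By \eqref{ergodic}, the coefficients converge weakly, as functions of $s$, to their averages. The components $A_s,B_s,\pi_s$ converge uniformly to the solution with constant coefficients. For this solution $\int(w'A_s+wB_s)=\int w\,\ov\zeta(\pi_s)$, and $\int w\,\pi_s=\pi(Z)$ because $w$ is even. Therefore
\begin{equation}\label{limit}
\dd f^w\to\Big(\ov{f\zeta+\dd f_{|Q}}-\ov f\,\ov\zeta\Big)\circ\pi.
\end{equation}
Now write $\dd\beta=(K\alpha+\gamma\circ\pi)\wedge\theta$, with $\gamma$ a section of $Q^*$. Contracting $\dd\dd\beta=0$ with $X$ gives $K\zeta+\dd K_{|Q}=\DD\gamma$. The average of this tensor is $0$, which proves the second assertion.

Let $\Omega$ be the pull-back by $\pi$ of the volume form of $Q$. By \eqref{structure},
$$\dd\Omega=-A\wedge\Theta\wedge i_Y\Omega+O(1/L).$$
Put $\psi=\chi(\kappa_+)\chi(\kappa_-)f^w$. By Stokes' theorem,
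$$\int_M\sigma_i^*\big(\dd\psi\wedge B\wedge\Omega+\psi\,\dd B\wedge\Omega-\psi\,B\wedge\dd\Omega\big)=0.$$
The integrand is bounded by a multiple of $\vol$, independently of $i$. At each point of $\OO$ it vanishes for large $i$, since $L_i/L_\infty\to1$. On $\CC$ its first term tends to $0$ by \eqref{limit}. With the bound on $\sigma_i^*B$ from Lemma \ref{sections}, we obtain
$$\Big|\int_\CC\ov f\,K\vol\Big|\leq C\int_\CC|\ov f|\,|Y|\vol.$$
The constant is the same for all modifications of the framing, as these change the slope by $O(1/L)$. So Lemma \ref{mean} allows us to replace $K,Y$ by $\ov K,\ov Y$. The functions $\ov f$ are dense among the invariant $L^2$ functions, and the first assertion follows.\eop

\subsection{Averaging over the limit groups}

For $c\in\{0,1,-1\}$, let $\mathfrak g_c$ be the Lie algebra with basis $(e,f,h,y)$, where $y$ is central and
$$[e,f]=y-c\,h,\qquad[h,e]=e,\qquad[h,f]=-f.$$
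Let $G_c$ be the corresponding simply connected group. Then $G_0$ is a semidirect product of $\R$ and the Heisenberg group, and $G_{\pm1}\simeq\widetilde{\mathrm{SL}}_2(\R)\times\R$. Each of them is diffeomorphic to $\R^4$. Put
$$\mathfrak t_0=\Span(e,f),\qquad\mathfrak t_{\pm1}=\Span(e\pm f,y).$$
Let $\xi^r$ be the right invariant field defined by $\xi\in\mathfrak g_c$. Let $\Delta$ be the field on $G_0$ generating the automorphisms that multiply $e$ and $y$ by a common factor and fix $f$ and $h$.

For a smooth compactly supported probability measure $\nu$ and a vector field $Z$, let $|Z|_\nu$ be the total variation of the Lie derivative of $\nu$ along $Z$. Thus $|\int Z.u\,\dd\nu|\leq|Z|_\nu\sup|u|$.

\begin{fact}\label{folner}
For each $R\geq1$ there is such a measure $\nu$ on $G_c$ with $|\xi^r|_\nu\leq C|\xi|$ for $\xi\in\mathfrak g_c$ and $|\xi^r|_\nu\leq C|\xi|/R$ for $\xi\in\mathfrak t_c$. When $c=0$, also $|\Delta|_\nu\leq C$.
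\end{fact}
\pf Take $\nu=\lambda_R*\nu_0$, where $\nu_0$ is a fixed measure of the same kind.

If $c=\pm1$, the algebra $\mathfrak t_c$ is abelian. Its group has bounded adjoint image, as $e\pm f$ is elliptic. Let $\lambda_R$ be a smooth compactly supported probability measure on this group, dilated by $R$. The derivatives along $\mathfrak t_c$ fall on $\lambda_R$. The others are carried over to $\nu_0$ by the adjoint action.

If $c=0$, let $\lambda_R$ be such a measure on the Heisenberg group, dilated by the automorphism $(e,f,y)\mapsto(Re,Rf,R^2y)$. This gives the bound on $\mathfrak t_0$ and on $y$. The bounds for $h^r$ and $\Delta$ hold because this dilation commutes with conjugation by $\exp(th)$ and with the flow of $\Delta$.\eop

A word defines a map $m:\R^l\to G_c$, the ordered product of the exponentials of its letters.

\begin{fact}\label{words}
For each $\nu$ as above, there are a word and a smooth compactly supported probability measure $\widehat\nu$ on $\R^l$ with the following property. Every vector field $Z$ on $G_c$ has a lift $\widehat Z$ by $m$, defined near the support of $\widehat\nu$ and linear in $Z$, with $|\widehat Z|_{\widehat\nu}=|Z|_\nu$.
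\end{fact}
\pf The letters generate $\mathfrak g_c$, so some word map is a submersion at some point. Appending the inverse word, we may suppose that this point is sent to the identity. We get a smooth local section near the identity.

Take a large ball in $G_c\simeq\R^4$ that contains the support of $\nu$. By subdividing a contraction of the ball, write each of its elements, smoothly, as a product of a fixed number of elements close to the identity. Concatenating the words gives a section of $m$ over the ball. By the submersion theorem, over a slightly smaller ball a neighbourhood of this section is a product of the ball and a disc, on which $m$ is the first projection. Let $\widehat\nu$ be the product of $\nu$ and a smooth compactly supported probability measure on the disc, and let $\widehat Z=(Z,0)$.\eop

\noindent{\bf Proof of Proposition \ref{propcomplete}.} We will choose, in this order, a large $R$, a small $\eta>0$ and a modification of the framing, and then let $i\to\infty$. The function $K^w$ is formed with the initial framing. For each $c$, Facts \ref{folner} and \ref{words} give a word and a measure $\widehat\nu_c$. Set
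$$\mu^0(p)=\int\mu_1(\Phi_ap)\,\dd\widehat\nu_0(a),\qquad\mu^{\pm}(p)=\int\mu_1(\Phi_{a(p)}p)\,\dd\widehat\nu_{\pm1}(a).$$
The kernel $\mu^\pm$ is defined on $\{\pm K^w>\eta/3\}$, and $a(p)$ is obtained from $a$ by dividing the times of the letters $e$ by $|K^w(p)|$. Finally put
$$\mu=\chi(|K^w|/\eta)\,\mu^0+\big(1-\chi(|K^w|/\eta)\big)\,\mu^{\pm},$$
with the sign of $K^w$. In situation (II) this is just $\mu^0$. The kernel $\mu$ is smooth and has controlled differential.

{\bf (i) We replace $\dd\Phi$ by $\Psi$.} The laws of $a$ and $a(p)$ have bounded densities and are supported in a fixed cube, all depending only on $R$ and $\eta$. So when we differentiate $\mu$ at $\sigma_i(x)$, $x\in\CC$, Lemmas \ref{model} and \ref{curvature} allow us to replace $\dd\Phi$ by $\Psi$, and $K^w$ and $\dd K^w$ by their limits. We may also use $|\dd\mu_1|\leq C$, because the endpoints are generic and $\mu_1$ does not depend on the framing. For a suitable framing and large $i$, the error made on $\dd\mu$ is as small as we wish in $L^n(\CC)$. All the estimates below hold up to this error.

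{\bf (ii) We compute $\Psi$.} Let $c$ be the sign of $\ov K(x)$, and set $\lambda=1$ if $c=0$ and $\lambda=|\ov K(x)|$ otherwise. Define $\iota:\mathfrak g_c\to\mathcal T_x$ by
$$\iota(e)=E/\lambda,\qquad\iota(f)=F,\qquad\iota(h)=H,\qquad\iota(y)=\ov Y/\lambda.$$
By Lemma \ref{jacobi}, $\iota$ intertwines $-\mathrm{ad}_e$, $-\mathrm{ad}_f$, $-\mathrm{ad}_h$ with the constant coefficient systems \eqref{variation} for $E/\lambda$, $F$, $H$. Express $\Psi$ in the times $a$ before division by $\lambda$. Then
\begin{equation}\label{psi1}
\Psi(\iota\xi,\dot a)=\iota\big(\mathrm{Ad}_{m(a)}^{-1}\xi+m(a)^{-1}\dd m(\dot a)\big),\quad\text{so that}\quad\Psi(\iota\xi,0)=\Psi(0,\widehat{\xi^r}).
\end{equation}
Let $a^e$ be $a$ with the times of the letters $f$ and $h$ replaced by $0$. A vector $u\in Q_x$ is fixed by the systems for $F$ and $H$. The system for $E$ turns it into $u-s\ov\zeta(u)E$ in time $s$. Hence
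\begin{equation}\label{psi2}
\Psi\big(u,\ \ov\zeta(u)\,a^e\big)=u.
\end{equation}

{\bf (iii) We estimate $\dd\mu^0$ where $c=0$, and $\dd\mu^\pm$ where $c=\pm1$.} By Lemmas \ref{jacobi} and \ref{curvature}, the limit of $\dd K^w$ vanishes on $\iota(\mathfrak g_c)$. So \eqref{psi1} turns a derivative along $\iota\xi$ into a derivative in $a$, which we integrate by parts. As $\mu_1$ has norm $1$, the derivative of the kernel along $\iota\xi$ is at most $|\xi^r|_\nu$. In particular its derivatives along $E$, $F$ and $H$ are at most $C$.

Now let $u\in Q_x$. If $c=0$, then $\dd m(a^e)=\Delta$. So \eqref{psi1} and \eqref{psi2} give $\Psi(u,0)=u-\ov\zeta(u)\Psi(0,\widehat\Delta)$, whence $|\dd\mu^0(u)|\leq C|u|$. If $c=\pm1$, Lemma \ref{curvature} shows that moving $p$ along $u$ changes $a(p)$ exactly as $\dot a=\ov\zeta(u)a^e$ does. Then \eqref{psi2} gives $|\dd\mu^\pm(u)|\leq C|u|$.

Finally $|\xi|\leq C|\iota\xi|$ on $\mathfrak t_c$; for $c=\pm1$ this uses $|\ov K|\leq C|\ov Y|$. So in each case the differential has norm at most $C$, and at most $C/R$ on the $2$-plane $\iota(\mathfrak t_c)$.

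{\bf (iv) We conclude.} This $2$-plane meets the tangent hyperplane of the graph of $L_i$ non trivially. By \eqref{hadamard}, $J(\mu\circ\sigma_i)\leq(C/R)\vol$ on the part of $\CC$ where $\ov K=0$ or $|\ov K|\geq\eta$.

On the remaining part, $|\dd\mu^0|$ is bounded by a constant $C_R$, since $\Psi$ is. The kernels $\mu^\pm$ are bounded as in (iii). By Lemma \ref{curvature}, the differential of $\chi(|K^w|/\eta)$ is at most $C|\ov K|/\eta\leq C$. Altogether, for a suitable framing,
$$\limsup_i\int_\CC J(\mu\circ\sigma_i)\leq\frac CR+C_R\vol\{0<|\ov K|<\eta\}+\frac\varepsilon3,$$
where $C_R$ does not depend on $\eta$. Choose $R$, then $\eta$.\eop

\section{The incomplete generators}\label{incomplete}

We return to $M$ with its initial framing. Endow $\OO$ with the continuous metric $h_\infty=\alpha^2/L_\infty^2+L_\infty^2\theta^2+|\pi|^2$, whose volume is $\vol$.

\begin{prop}\label{propincomplete}
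For each $\varepsilon>0$ there are kernels $(\mu_T)_{T\geq1}$ on $\OO$ and a constant $C_\varepsilon$ such that, for every compact subset $\mathcal K$ of $\OO$ and all large enough $T$,
$$|\dd\mu_T|_{h_\infty}\leq C_\varepsilon\ \text{ on }\mathcal K,\qquad\int_{\mathcal K}J\mu_T\leq\varepsilon.$$
\end{prop}

\pf {\bf (i) We attach a kernel to each finite end.} Set
$$\mu_T^\pm=\int w(s)\,\mu_0\circ\varphi_{\pm(1+s)T}\,\dd s.$$
Let $(\alpha_t,\theta_t,\pi_t)$ be the components of $\dd\varphi_{\pm t}(Z)$. Then $|\alpha_t'|\leq C(|\pi_t|+|\theta_t|)$. Integrating by parts as in \eqref{parts},
$$|\dd\mu_T^\pm(Z)|\leq\frac CT\Big(|\alpha(Z)|+\int_0^{2T}(|\pi_t|+|\theta_t|)\,\dd t\Big).$$
On $\OO_\pm$ we have $b_{\pm t}\leq Cv_\pm$ and $b_{\pm t}\to0$. Hence
\begin{equation}\label{tail}
\begin{gathered}
|\dd\mu_T^\pm(Z)|\leq C\Big(\frac{|\alpha(Z)|}T+|\pi(Z)|+v_\pm|\theta(Z)|\Big),\\
\limsup_{T\to\infty}|\dd\mu_T^\pm(Z)|\leq C|\pi^\pm(Z)|.
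\end{gathered}
\end{equation}
We will use $\mu_T^+$ near the future ends and $\mu_T^-$ near the past ends. It remains to pass from one to the other at small cost.

{\bf (ii) We describe the space of generators with two finite ends.} The function $\tau=\log(v_-/v_+)$ is continuous from $\OO$ to $[-\infty,\infty]$. On $\OO_+\cap\OO_-$ it is smooth, $X.\tau=1/v_++1/v_-$, and $\tau$ runs through all of $\R$ along each generator. Thus
$$\OO_+\cap\OO_-\simeq\R\times\Sigma,\qquad\Sigma=\{\tau=0\},$$
and the generators are the lines $\R\times\{*\}$. The manifold $\Sigma$ may be non compact, disconnected or empty.

The forms $\vartheta=(v_++v_-)\theta$ and $\pi^t=(1-t)\pi^-+t\pi^+$, $t\in[0,1]$, are invariant and vanish on $X$. So they live on $\Sigma$, where $Q=\ker\vartheta$. By \eqref{gradient} and $|\pi^\pm(N)|\leq Cv_\pm$, on $\{|\tau|\leq2\}$ the metric $h_\infty$ is uniformly equivalent to
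$$\dd\tau^2+\vartheta^2+|\pi^t|^2.$$
In particular $\Sigma$ has finite volume. Also, $\dd\vartheta=(\dd\log(v_++v_-)+\beta)\wedge\vartheta$ is bounded. By \eqref{gradient} again, $x\mapsto(x,v_+(x))$ maps $\Sigma$ into some $P_c$ with bounded differential. So $\mu_1$ gives a smooth kernel on $\Sigma$ with bounded differential.

Let $N^t$ be the vector field on $\Sigma$ defined by $\vartheta(N^t)=1$ and $\pi^t(N^t)=0$. We claim that it is a complete Riemannian flow, for the metric $q$ on $T\Sigma/\R N^t\simeq Q$.

Locally write $\vartheta=\rho\,\dd u$. By Lemma \ref{ends}, the fields $\rho N^0$ and $\rho N^1$ preserve $\dd u$ and the leafwise metric $q$. So does their convex combination $\rho N^t$, which shows that $N^t$ is Riemannian. Next, lift $N^t$ to $\OO_+\cap\OO_-$ as
$$(N-\pi^t(N))/(v_++v_-).$$
By \eqref{gradient}, the derivatives of $\log v_\pm$ along this field are bounded. The sets $\{v_+\leq c,\ v_-\leq c\}$ are compact, so the field is complete. This proves the claim.

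{\bf (iii) We build a new lightlike structure.} Let $W=(\R/4\Z)\times\Sigma$, with first coordinate $\tau$. Choose a smooth function $t:\R/4\Z\to[0,1]$ with $t(-1)=0$ and $t(1)=1$. By (ii),
$$\theta_W=\dd\tau,\qquad X_W=N^{t(\tau)}$$
and $q$ form a lightlike structure on $W$. We frame it by $(\vartheta,\pi^{t(\tau)},0)$, so that its field $N$ is $\partial_\tau$.

Let $\nabla$ be the Levi-Civita connection along the leaves of $\vartheta$ in $\Sigma$, the Lie derivative along $X_W$, and the trivial derivative along $\partial_\tau$. The only non zero component of $\dd^\nabla\pi^{t(\tau)}$ is its value on $(X_W,\partial_\tau)$. This value is $t'(\tau)(N^1-N^0)$, which is bounded. So $W$ is in situation (II).

Proposition \ref{propcomplete} gives kernels $\mu^W=\mu\circ\sigma_i$ on $W$ and a constant $c_\varepsilon$ such that, for all large $i$,
\begin{equation}\label{onW}
\int_WJ\mu^W\leq\frac\varepsilon2,\qquad|\dd\mu^W(X_W)|\leq\frac{c_\varepsilon}i,\qquad|\dd\mu^W_{|Q}|\leq c_\varepsilon,\qquad|\dd\mu^W(\partial_\tau)|\leq c_\varepsilon\,i.
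\end{equation}

{\bf (iv) We interpolate.} Define on $\OO$
$$\mu_T=\begin{cases}
\mu^W&\text{where }|\tau|\leq1,\\
(2-|\tau|)\,\mu^W(\pm1,\cdot\,)+(|\tau|-1)\,\mu_T^\pm&\text{where }1\leq\pm\tau\leq2,\\
\mu_T^\pm&\text{where }2\leq\pm\tau\leq\infty.
\end{cases}$$
Where $\pm\tau\geq1$ we have $L_\infty=v_\pm$. So by \eqref{tail} and \eqref{onW}, as soon as $T\geq\max_{\mathcal K}L_\infty$, the norm $|\dd\mu_T|_{h_\infty}$ is bounded on $\mathcal K$ in terms of $c_\varepsilon$ and $i$ only.

The first region contributes at most $\varepsilon/2$ to $\int J\mu_T$. The contribution of the third one to $\int_{\mathcal K}J\mu_T$ tends to $0$, because $\dd\mu_T^\pm(X)\to0$.

In the second region, use the frame made of $\partial_\tau$, an orthonormal basis of $Q$, and $N^1$ or $N^0$ according to the sign. On the first $n-1$ vectors, $|\dd\mu_T|\leq C+c_\varepsilon$. The last vector lies in $\ker\pi^\pm$, and it is $X_W$ on $\{\pm1\}\times\Sigma$. By \eqref{tail} and \eqref{onW}, the upper limit of $|\dd\mu_T|$ on it is at most $c_\varepsilon/i$. By \eqref{hadamard} and Fatou's lemma, this region contributes at most $C(C+c_\varepsilon)^n/i$ in the limit. Fix $i$ so large that this is less than $\varepsilon/4$.\eop

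\section{Gathering the results}\label{gathering}

\noindent{\bf Proof of Theorem \ref{main}.} Let $\varepsilon>0$. Take $\mu$ from Proposition \ref{propcomplete}, with $V=M$, and $\mu_T$ from Proposition \ref{propincomplete}. Let
$$\psi_i=\big(\chi(\kappa_+)\chi(\kappa_-)\big)\circ\sigma_i.$$
The support of $1-\psi_i$ lies in $\mathcal K_i=\{L_\infty\leq2L_i\}$, which is a compact subset of $\OO$. So
$$\mu_{i,T}=\psi_i\,\mu\circ\sigma_i+(1-\psi_i)\,\mu_T$$
is a kernel on $M$. For each $i$, choose $T$ so large that Proposition \ref{propincomplete} applies to $\mathcal K_i$.

Near $\CC$, this kernel equals $\mu\circ\sigma_i$. On $\{L_i>\frac34L_\infty\}$, it equals $\mu_T$. The remaining set is $\{x\in\OO\,;\ L_i(x)\leq\frac34L_\infty(x)\}$, and its volume tends to $0$ because $L_i\to L_\infty$.

The differentials of $\psi_i$ and $\mu\circ\sigma_i$ are bounded for $h_i$, independently of $i$. So is that of $\mu_T$ on $\mathcal K_i$, where $h_i$ and $h_\infty$ are uniformly equivalent. Since $h_i$ has volume $\vol$, the remaining set contributes $o(1)$ by \eqref{hadamard}. Thus
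$$\int_MJ\mu_{i,T}\leq2\varepsilon+o(1),$$
and Lemma \ref{smoothing} gives $\|M\|=0$.\eop

\noindent{\bf Proof of Corollary \ref{holonomy}.} The orthogonal distribution of a parallel lightlike line field is parallel, hence integrable with totally geodesic leaves. So Theorem \ref{main} excludes such a line field.

For the second assertion we argue as in \cite[\S2]{BM}. If $\phi$ is affine, then $\phi^*g=g(S\cdot,\cdot)$ with $S$ parallel and self-adjoint. In Lorentzian signature and dimension at least $3$, $S$ has a real eigenvalue. By indecomposability it has no other eigenvalue. This eigenvalue is positive because $\phi^*g$ and $g$ have the same signature, and it is $1$ because they have the same volume. If $S\neq\mathrm{Id}$, the image of the last non zero power of $S-\mathrm{Id}$ is parallel and totally isotropic. It is then a parallel lightlike line field, which is impossible.

Finally, suppose that $g$ is locally indecomposable and that its restricted holonomy group is reducible. This group then preserves a lightlike line. The line is unique, since two of them would span a non degenerate plane. So it defines a parallel line field on $M$, which is again impossible. Hence the group is irreducible, and the only connected irreducible subgroup of $\mathrm{SO}_0(1,n-1)$ is the whole group \cite{DO}.\eop

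\section{Examples}\label{examples}

\noindent{\bf Proof of Corollary \ref{parallelizable}.} Every compact hyperbolic $n$-manifold has a stably parallelizable finite cover $M_0$, by a theorem of Deligne and Sullivan \cite{Su}. A compact stably parallelizable manifold is parallelizable if its Euler characteristic vanishes, when $n$ is even, and if its mod $2$ semicharacteristic vanishes, when $n$ is odd \cite{BrK}.

We achieve this by connected sums of $M_0$ with copies of $S^1\times S^{n-1}$ or $S^2\times S^{n-2}$. For even $n$, the Euler characteristic of $M_0$ is even, and these sums change it by $-2$ and $2$. For odd $n$, the first one changes the semicharacteristic. The resulting manifold $M$ is parallelizable and maps onto $M_0$ with degree one. So $\|M\|>0$, and $M$ has no locally Kundt metric.

On the other hand, by Thurston's theorem \cite{T}, a trivial hyperplane field of $M$ is homotopic to an integrable one, $\ker\theta$. Choose a nowhere zero field $X$ tangent to it, forms $\alpha$ and $\pi$ as in Section \ref{scales}, and any metric on $Q$. The leaves are lightlike for $2\theta\alpha+|\pi|^2$.\eop

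\begin{rem}
Theorem \ref{main} cannot be replaced by a restriction on the fundamental group alone. Let $M\to M'$ be a principal circle bundle, with fundamental field $X$, over a compact manifold with $\chi(M')=0$. Pull back a cooriented codimension one foliation given by \cite{T}. If $\theta$, $\alpha$, $\pi$ and $q$ are chosen invariant, then $X$ is a Killing field of $2\theta\alpha+|\pi|^2$ and the leaves are totally geodesic. In particular $M''\times S^3\times S^3$ is locally Kundt for every compact manifold $M''$, so every finitely presented group occurs.
\end{rem}

\begin{rem}
Each case of the proof occurs. For the horocycle flow inside the weak stable foliation of a compact hyperbolic surface, $\ov K\neq0$. On the $3$-torus with $\theta=\dd u$ and $X=\cos u\,\partial_x+\sin u\,\partial_y$, we have $\ov K=0$ and $\ov Y\neq0$. The product of the Clifton--Pohl torus and a compact Riemannian manifold has a parallel lightlike line field, and almost all its generators have two finite ends.
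\end{rem}

\end{document}
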